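\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mdef}[1]{\textsl{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Qi}{\mathrm{int}(\mathcal{Q})}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Equilibria of the generalized Blahut--Arimoto algorithm]
{Suboptimal equilibria and cycles of the generalized Blahut--Arimoto algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Blahut--Arimoto algorithm, finite-state channel, Markov source,
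information rate, iterative process, Perron--Frobenius theory}
\subjclass[2020]{94A40, 94A17, 60J10, 15B48, 37C25}

\begin{document}

\begin{abstract}
The generalized Blahut--Arimoto algorithm is a standard method for optimizing
a Markov source at the input of a channel with memory. Each step builds a
nonnegative matrix from the current source, and reads the next source off its
Perron eigenvector. Kav\v{c}i\'c, who introduced the method in 2001,
conjectured that it maximizes the information rate.

We disprove this conjecture. On a three-tap partial response channel with binary
input and Gaussian noise, the iterates started at or near the uniform source
converge to a strict local maximum which is not global. On a channel with ten
states, the information rate has a single critical point, and yet the algorithm
fails from almost every initial source. On other channels, it converges to an
arbitrarily small fraction of the optimal rate, or to a cycle.

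We also prove that, for small enough noise, the algorithm does converge to the
optimum on partial response channels and on memoryless channels with
constrained input. For erasures, this holds from every initial source.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Motivation}
The Blahut--Arimoto algorithm~\cite{Ari,Bla} computes the capacity of a discrete
memoryless channel, starting from any positive input distribution. For channels
with memory, such as those of magnetic recording, one usually optimizes a
Markov input instead. For intersymbol interference channels, the resulting rates
tend to the capacity as the order of the input grows~\cite{CS}.

Kav\v{c}i\'c~\cite{Kav} extended the Blahut--Arimoto algorithm to this
optimization problem. On the basis of experiments with sources of low order, he
conjectured that \emph{his procedure maximizes the information rate}. The
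procedure was developed further by Vontobel, Kav\v{c}i\'c, Arnold and
Loeliger~\cite{VKAL}. In this paper, we study it as a dynamical system, and we
show that the conjecture is false.

\smallskip
\paragraph{The algorithm}
A \mdef{trellis} is a finite, strongly connected and aperiodic directed graph
without parallel edges. Its nodes are called \mdef{states} and its edges
\mdef{branches}. A \mdef{source} is a stationary Markov chain
$(S_t)_{t\in\mathbb Z}$ on this graph, with a positive transition probability
$P_{ij}$ on every branch. We denote its invariant measure by $\mu$, and we
identify it with the law $Q_{ij}=\mu_iP_{ij}$ of the branch $B_t=(S_{t-1},S_t)$.

A \mdef{channel} assigns to each branch $e$ a probability measure $W_e$ on
$\R$ or on a finite set. Given the source, the outputs $Y_t$ are independent,
with laws $W_{B_t}$. The quantity to be maximized is the \mdef{information rate}
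\[
  I(Q)=\lim_{n\to\infty}\tfrac1n\,I(B_1^n;Y_1^n)\enspace.
\]
Let $I^*$ be its supremum over all stationary Markov chains on the trellis.

Write $Y=(Y_t)_{t\in\mathbb Z}$. For every branch $e=(i,j)$, the algorithm computes
\begin{subequations}\label{eq:alg}
\begin{equation}\label{eq:T}
  T_{ij}=\E\big[\ln\Prob(B_1=e\mid Y)\bigm|B_1=e\big]
        -\E\big[\ln\Prob(S_0=i\mid Y)\bigm|S_0=i\big]\enspace.
\end{equation}
It then forms the \mdef{noisy adjacency matrix} $A$, with $A_{ij}=\exp T_{ij}$ on
the branches and $A_{ij}=0$ elsewhere. If $\rho$ is the Perron root of $A$ and $u$
is a right Perron eigenvector, the next source $\Phi(Q)$ has transition
probabilities
\begin{equation}\label{eq:P}
  P'_{ij}=\frac{A_{ij}\,u_j}{\rho\,u_i}\enspace.
\end{equation}
\end{subequations}
In practice, $T$ is estimated by a time average along a long simulated output.
Formula~\eqref{eq:T} is the exact value, so the failures described below are not
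caused by sampling errors.

\smallskip
\paragraph{Main results}
We begin with a regime in which the algorithm is correct.

\begin{theorem}\label{thm-intro:small}
Consider a binary-input partial response channel with Gaussian noise, or a
memoryless channel with an input constraint of finite type. Fix a compact set of
sources. If the noise is small enough, $I$ has a unique maximizer, and the
iterates~\eqref{eq:alg} converge geometrically to it from every source of this
set. For a constrained erasure channel with small enough erasure probability,
they converge to it from every source.
\end{theorem}

The conjecture already fails for partial response channels, which are its main
motivation, and for a source with four states.

\begin{theorem}\label{thm-intro:pr}
There are $h_0,h_1,h_2>0$ with the following property. Consider the channel
\[
  Y_t=h_0X_t+h_1X_{t-1}+h_2X_{t-2}+Z_t\enspace,\qquad X_t\in\{-1,1\}\enspace,
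\]
with independent standard Gaussian $Z_t$ and with states $S_t=(X_{t-1},X_t)$.
From the independent uniform input, and from every source close to it, the
iterates~\eqref{eq:alg} converge to a strict local maximizer $Q$ of $I$ such that
$I(Q)<I^*$.
\end{theorem}

One might still hope that the algorithm always finds a local maximum, or that
it loses little. Neither is true.

\begin{theorem}\label{thm-intro:bad}
\begin{enumerate}
\item[(a)] There is a channel with ten states for which $I$ has exactly one
critical point, its maximizer, and for which $I(\Phi^k(Q))$ fails to converge to
$I^*$ for almost every source $Q$.
\item[(b)] Let $\eta>0$. There is a finite-state channel with additive Gaussian
noise for which $\Phi$ has an attracting fixed point of rate less than
$\eta I^*$. There is another one for which $\Phi$ has an attracting cycle of
period two, containing a source of rate less than $\eta I^*$.
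\end{enumerate}
\end{theorem}

Theorem~\ref{thm-intro:small} is a consequence of Theorems~\ref{thm:small}
and~\ref{thm:erasure}. Theorem~\ref{thm-intro:pr} is proved in
Section~\ref{sec:pr}, and Theorem~\ref{thm-intro:bad} is a consequence of
Theorems~\ref{thm:star} and~\ref{thm:gates}.

\smallskip
\paragraph{Method}
We first bound the derivatives of $T$, uniformly over families of channels. To do
so, we reveal the states at the ends of a long window, as in Birch's entropy
bounds~\cite{Bir}. We control the error by exchanging segments of two posterior
samples, as in van den Berg's disagreement argument~\cite{vdB}. For small noise,
$\Phi$ is then a contraction. For weak signals, it follows a planar differential
equation, which we analyze explicitly.

For Theorem~\ref{thm-intro:bad}, we compute $\Phi$ in closed form. Part~(a) uses
the center-stable manifold theorem in the manner of~\cite{LSJR}. Part~(b) traps
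the orbits near a corner of the parameter space. Akian, Gaubert and
Ninove~\cite{AGN} use this device, as well as a contraction argument for weak
feedback, for another Markov chain defined by a fixed point equation.

\smallskip
\paragraph{Related work}
The closest work is~\cite{VKAL}. It shows that the fixed points of $\Phi$ are the
critical points of $I$, and it reduces convergence to the optimum to conjectured
concavity properties of $I$ and of the conditional entropy rate. Han and
Marcus~\cite{HM} proved that $I$ is concave for constrained memoryless channels
with small noise. Thus, for these channels, what is new in
Theorem~\ref{thm-intro:small} is the convergence of the algorithm.

Li and Han~\cite{LH} showed that the concavity conjecture fails in general. Other
algorithms were designed, with convergence guarantees, by Han~\cite{Han} and by
Wu, Han, Anantharam and Marcus~\cite{WHAM}. A lack of concavity, however, does not
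by itself produce a second local maximum, nor does it describe the orbits of
$\Phi$. To our knowledge, no channel was known on which the algorithm fails.

\smallskip
\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects notation and classical results.
Section~\ref{sec:small} treats the regularity of $\Phi$ and the case of small
noise. Section~\ref{sec:pr} contains the partial response counterexample, and
Section~\ref{sec:bad} the explicitly solvable ones. In
Section~\ref{sec:damping}, we show that a damping factor does not repair the
algorithm.

\section{Preliminaries}\label{sec:prelim}

Let $\cQ$ be the polytope of probability vectors on the branches whose two
marginals agree. The sources form its relative interior $\Qi$. Derivatives and
Lebesgue measure refer to the affine hull of $\cQ$. The letter $\cK$ always
denotes a polytope $\{Q\in\cQ\colon\min_eQ_e\ge c\}$ with $c>0$ small, and
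$\norm{\cdot}_k$ is the $C^k$ norm on $\cK$. The binary entropy function is
denoted by $\mathrm{h}$.

The sequence $I(B_1^n;Y_1^n)$ is subadditive, and each term is continuous on $\cQ$.
Hence $I$ is well defined and upper semicontinuous on $\cQ$. It is at most the
entropy rate $H(Q)=-\sum_eQ_e\ln P_e$, which is continuous on $\cQ$.

For any real vector $T$ indexed by the branches, let $\Pi(T)$ be the source
given by~\eqref{eq:P}, so that $\Phi=\Pi\circ T$. The map $\Pi$ is real analytic,
because the Perron root is simple. The \mdef{maxentropic source} $\Pi(0)$ is the
unique maximizer of $H$ on $\cQ$~\cite{Par}. Along a closed walk
$e_1,\dots,e_\ell$, the eigenvector cancels:
\begin{equation}\label{eq:cycle}
  P'_{e_1}\cdots P'_{e_\ell}=\rho^{-\ell}\exp(T_{e_1}+\dots+T_{e_\ell})\enspace.
\end{equation}

Let $\theta(Q)$ be the linear form $\dot Q\mapsto\sum_e\dot Q_e\ln P_e$ on the
tangent space of $\cQ$. Two vectors define the same form if and only if they
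differ by a vector $(c+v_i-v_j)_{ij}$, and this holds if and only if they have the
same image under $\Pi$. Thus $\theta$ is injective, and $\theta(\Pi(T))$ is the
form defined by $T$. The derivative of $\theta=-\nabla H$ is the positive definite
quadratic form $\Gamma(\dot Q)=\sum_{ij}\mu_i\dot P_{ij}^2/P_{ij}$.

A point of period $k$ is \mdef{attracting} if the derivative of $\Phi^k$ there has
spectral radius less than $1$. Its basin is then open. An attracting orbit
persists under $C^1$-small perturbations of the map, and any given point of its
basin remains in the basin.

We shall use the following three results.

\begin{theorem}[Interpolation, see~{\cite[Theorem~A.5]{Hor}}]\label{thm:interp}
For $0\le k<l$, there is a constant $C$ such that
$\norm f_k\le C\norm f_0^{1-k/l}\norm f_l^{k/l}$ for all $f\in C^l(\cK)$.
\end{theorem}

\begin{theorem}[Guo, Shamai and Verd\'u~\cite{GSV}]\label{thm:immse}
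Let $U$ be a bounded random vector, let $Z$ be an independent standard Gaussian
vector, and let $Y^\tau=\sqrt\tau\,U+Z$. Then
\[
  I(U;Y^1)=\frac12\int_0^1\E\big|U-\E[U\mid Y^\tau]\big|^2\,d\tau\enspace.
\]
\end{theorem}

\begin{theorem}[Center-stable manifold, see~{\cite[Theorem~III.7]{Shu}}]\label{thm:cs}
Let $x$ be a fixed point of a $C^1$ map whose derivative at $x$ is invertible and
has an eigenvalue of modulus greater than $1$. Then $x$ has a neighborhood such
that the points whose forward orbit stays in this neighborhood lie in a $C^1$
submanifold of positive codimension.
\end{theorem}

\section{Regularity, uniqueness, and convergence for small noise}\label{sec:small}

\subsection{Hypotheses}

Let $S'$ be a sample of the conditional law of $S$ given $Y$, conditionally
independent of $S$. Note that $(S',Y)$ has the same law as $(S,Y)$. We say that a
family of channels satisfies Assumption~\eqref{eq:A} on $\cK$ if there are $C$ and
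$\omega<1$ such that, for all channels of the family, all $Q\in\cK$ and all $r$,
\begin{equation}\label{eq:A}\tag{$A$}
  \Prob(S_t\ne S'_t\text{ for all }0\le t\le r)\le C\omega^r\enspace.
\end{equation}

A \mdef{labeling} $\lambda$ assigns a label to each branch. It is
\mdef{synchronizing} if there is a word $w$, which is the label of some path, such
that all paths labeled $w$ end in the same state. It is \mdef{invertible} if,
moreover, a path is determined by its label and its two end states.

A channel has \mdef{noise at most $\eps$} relative to $\lambda$ if $W_e$ depends
only on $\lambda(e)$, and if some function of the output recovers $\lambda(e)$ with
$W_e$-probability at least $1-\eps$, for every $e$. The \mdef{noiseless channel}
is $Y_t=\lambda(B_t)$.

\smallskip
\paragraph{Example}
For a constraint of finite type, the states and the branches are the allowed words
of lengths $m$ and $m+1$, and the label of a branch is its last letter. We assume
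that this graph is a trellis. The labeling is invertible, since $m$ consecutive
labels determine a state.

\smallskip
\paragraph{Example}
For a partial response channel, the states are the words of $\{-1,1\}^m$, and the
labels are $\sum_{l=0}^dh_lx_{t-l}$, where $1\le d\le m$ and $h_0h_d\ne0$. The initial
state and the labels determine the path.

To find a synchronizing word, let $p\ge m$ be a multiple of $(3^d)!$, and take
$x_t=1$ for $t\le p$ and $x_t=-1$ for $p<t\le2p$. Suppose that $x'$ has the same
labels at times $1,\dots,2p$. Then $z=(x-x')/2$ takes values in $\{-1,0,1\}$ and
satisfies an invertible linear recurrence of order $d$. It therefore has a period
at most $3^d$, which divides $p$. Hence $0\le z_t=z_{t+p}\le0$ for $1\le t\le p$, and
the two paths end in the same state. So the labeling is invertible. Adding Gaussian
noise of small variance gives a channel with small noise in the above sense.

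\subsection{Preliminary results}

Let $\chi(x)=x\ln x$, and put
\[
  F_e=\E\,\chi\big(\Prob(B_1=e\mid Y)\big)\enspace,\qquad
  F_i=\E\,\chi\big(\Prob(S_0=i\mid Y)\big)\enspace.
\]
Then $T_{ij}=F_{ij}/Q_{ij}-F_i/\mu_i$. By martingale convergence, $F_e$ and $F_i$ are
the limits of the same expressions at time $t$, with $Y_1^n$ in place of $Y$, when
$\min(t,n-t)\to\infty$.

The next lemma is due to~\cite{Kav,VKAL}. We include a short proof which covers
our setting.

\begin{lemma}\label{lem:grad}
We have $I=H+\sum_eQ_eT_e$ on $\Qi$. If $T$ is continuous on $\cK$, then $I$ is $C^1$
on $\cK$, and
\begin{equation}\label{eq:mirror}
  \theta(\Phi(Q))=\theta(Q)+\nabla I(Q)\enspace.
\end{equation}
In particular, the fixed points of $\Phi$ in $\cK$ are the critical points of $I$.
If $T$ is $C^1$, the derivative of $\Phi$ at such a point is
$\Id+\Gamma^{-1}\nabla^2I$.
\end{lemma}

\begin{proof}
Given $Y_1^n$, the path is a Markov chain. Its conditional entropy is therefore
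$\sum_{t=1}^nH(B_t\mid Y_1^n)-\sum_{t=1}^{n-1}H(S_t\mid Y_1^n)$, and this gives the
first formula.

Let $I_n=I(B_1^n;Y_1^n)$. Let $D(x)$ be the relative entropy of the output law of a
path $x$ with respect to the law of $Y_1^n$. The probability of a path is
$\prod_{t=1}^nQ_{b_t}/\prod_{t=1}^{n-1}\mu_{s_t}$, and the derivative of $I_n$ with
respect to this probability is $D(x)-1$. So the derivative of $I_n$ in a tangent
direction $\dot Q$ is
\[
  \dot I_n=\sum_{t=1}^n\sum_e\dot Q_e\,\E[D\mid B_t=e]
          -\sum_{t=1}^{n-1}\sum_i\dot\mu_i\,\E[D\mid S_t=i]\enspace.
\]
For an event $\cA$ determined by the path,
\[
  \E[D\mid\cA]=I(B_1^n;Y_1^n\mid\cA)
  +\E\Big[\ln\frac{\Prob(\cA\mid Y_1^n)}{\Prob(\cA)}\Bigm|\cA\Big]\enspace,
\]
and the last term lies between $0$ and $-\ln\Prob(\cA)$.

Let $\alpha_t(i)=I(B_1^t;Y_1^t\mid S_t=i)$ and
$\beta_t(i)=I(B_{t+1}^n;Y_{t+1}^n\mid S_t=i)$. By the Markov property, the first term
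is $\alpha_{t-1}(i)+\beta_t(j)$ for $\cA=\{B_t=(i,j)\}$, and it is
$\alpha_t(i)+\beta_t(i)$ for $\cA=\{S_t=i\}$. These terms cancel in $\dot I_n$, because
both marginals of $\dot Q$ equal $\dot\mu$ and $\alpha_0=\beta_n=0$.

Hence $\dot I_n/n$ converges boundedly on $\cK$ to $\sum_e\dot Q_e(T_e-\ln P_e)$.
Integrating along segments, we see that this is the derivative of $I$. This
proves~\eqref{eq:mirror}, and the remaining claims follow from it.
\end{proof}

Let $\cA$ be one of the events $\{B_1=e\}$ or $\{S_0=i\}$, and let $F$ be the
corresponding function $F_e$ or $F_i$. For $r\ge1$, put
\[
  p=\Prob(\cA\mid Y)\enspace,\qquad
  p_r=\Prob(\cA\mid Y_{1-r}^r,S_{-r},S_r)\enspace,\qquad
  F^{(r)}=\E\,\chi(p_r)\enspace.
\]

\begin{lemma}\label{lem:smooth}
Suppose that a family of channels satisfies~\eqref{eq:A} on $\cK$. Then $F^{(r)}$
converges to $F$, uniformly on $\cK$ and over the family. Moreover, $T$ and $I$ are
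smooth on $\cK$, and $\norm T_k$ and $\norm I_k$ are bounded over the family, for
every $k$.
\end{lemma}

\begin{proof}
The Markov property gives $p_r=\Prob(\cA\mid Y,S_{-r},S_r)$. Therefore
\[
  \E(p_r-p)^2=\E\big[p_r\,(1_\cA(S)-1_\cA(S'))\big]\enspace.
\]
Suppose that $S$ and $S'$ meet in $[-r,0]$ and in $[1,r]$. Exchange their segments
between the first and the last meeting time in $[-r,r]$. This is an involution. It
preserves the conditional law of the pair given $Y$, since the conditional
probability of a path is a function of its end states times a product over its
branches. It also preserves $p_r$, and it exchanges $1_\cA(S)$ and $1_\cA(S')$. So
these pairs contribute nothing, and $\E(p_r-p)^2=O(\omega^r)$ by~\eqref{eq:A}. As
$\chi$ is H\"older continuous with exponent $\frac12$, we get
$\norm{F^{(r)}-F}_0=O(\omega^{r/4})$.

Next, $F^{(r)}=\int f\ln(f/g)$, where $g$ is the density of
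$(Y_{1-r}^r,S_{-r},S_r)$ with respect to a measure independent of $Q$, and $f=p_rg$.
Both $f$ and $g$ are nonnegative combinations of probabilities of paths of length
$2r$, with coefficients independent of $Q$. Their derivatives of order $l$ on $\cK$
are therefore bounded by $C_lr^lf$ and $C_lr^lg$ respectively, where $C_l$ does not
depend on the channel. Since $f|\ln(f/g)|\le g$, it follows that
$\norm{F^{(r)}}_l=O(r^l)$.

By Theorem~\ref{thm:interp} with $l=2k$, we have
$\norm{F^{(r+1)}-F^{(r)}}_k=O(r^k\omega^{r/8})$, which is summable. This bounds
$\norm F_k$, hence $\norm T_k$, and also $\norm I_k$ by Lemma~\ref{lem:grad}.
\end{proof}

\begin{lemma}\label{lem:noise}
Let $\lambda$ be synchronizing, and let $T^0$ be the vector~\eqref{eq:T} of the
noiseless channel. Then $\norm{T-T^0}_1\to0$ as $\eps\to0$, uniformly over the
channels with noise at most $\eps$.
\end{lemma}

\begin{proof}
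We first check~\eqref{eq:A}. Since the trellis is aperiodic, there are $b$ and
$\beta>0$ such that, for $Q\in\cK$ and from any state, the labels of the next $b$
branches end with $w$ with probability at least $\beta$. Consider $k$ consecutive
blocks of $b$ branches. Call a block \emph{flagged} if the decoded labels end with
$w$. Call it \emph{corrupted} for a path if some decoded label in the block differs
from the label of that path.

Let $b\eps\le\frac12$. Given the past, a block is flagged with probability at least
$\beta/2$, and it is corrupted for $S$ with probability at most $b\eps$. If $S$ and
$S'$ do not meet, every flagged block is corrupted for one of them. This has
probability at most
\[
  \Prob\big(\mathrm{Bin}(k,\beta/2)\le\beta k/4\big)+2\cdot2^k(b\eps)^{\beta k/8}\enspace.
\]
So~\eqref{eq:A} holds, with fixed constants, for all small $\eps$.

Let $p_r^0$ be the variable $p_r$ of the noiseless channel. Then $p_r$ is the
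conditional expectation of $p_r^0$ given $(Y_{1-r}^r,S_{-r},S_r)$. Moreover, $p_r^0$
agrees with a function of these variables with probability at least $1-2r\eps$.
Thus $\E(p_r-p_r^0)^2\le2r\eps$, and the first part of Lemma~\ref{lem:smooth} gives
$\norm{T-T^0}_0\to0$. Since $\norm{T-T^0}_2$ is bounded, Theorem~\ref{thm:interp}
concludes the proof.
\end{proof}

\subsection{Fixed points and convergence of $\Phi$}

\begin{theorem}\label{thm:small}
Let $\lambda$ be invertible, and fix $\cK$. For every channel with small enough noise,
$I$ has a unique maximizer on $\cQ$, and all the orbits of $\Phi$ starting in $\cK$
converge geometrically to it.
\end{theorem}

\begin{proof}
We may enlarge $\cK$ so that $\Pi(0)$ is in its interior. Almost surely, the word $w$
occurs infinitely often in both directions of time, so the labels determine the
path. Hence $T^0=0$. By Lemma~\ref{lem:noise}, for small noise, $\Phi$ is a
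contraction of $\cK$ into itself. Let $Q^*$ be its fixed point.

There is $\delta>0$ such that $I\le H\le H(\Pi(0))-2\delta$ outside the interior of
$\cK$. For small noise, Lemma~\ref{lem:grad} gives $I(\Pi(0))\ge H(\Pi(0))-\delta$. So
every maximizer of $I$ lies in the interior of $\cK$. It is then a critical point,
and it equals $Q^*$.
\end{proof}

For erasures, the threshold does not depend on the initial source.

\begin{theorem}\label{thm:erasure}
Fix a constraint of finite type, and suppose that each letter is erased
independently with probability $\eps$. If $\eps$ is small enough, all the orbits of
$\Phi$ in $\Qi$ converge to the unique maximizer of $I$.
\end{theorem}

\begin{proof}
Let $n$ be the number of states, and let $\sigma(Q)=-\ln\min_eQ_e$. Condition on the
pattern of erasures. Each of the two expectations in~\eqref{eq:T} then lies in
$[-\sigma(Q),0]$, because relative entropy is nonnegative. Both vanish if none of the
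$m+1$ letters of $B_1$ is erased. Hence $|T_e|\le t$, where $t=(m+1)\eps\,\sigma(Q)$,
and $\rho\le ne^t$.

The source $\Phi(Q)$ has a state of mass at least $1/n$. Every branch $e$ lies on a
closed walk of length at most $2n$ through this state. By~\eqref{eq:cycle},
$\Phi(Q)_e\ge n^{-1}(ne^{2t})^{-2n}$. If $8n(m+1)\eps\le1$, this gives
\[
  \sigma(\Phi(Q))\le\tfrac12\sigma(Q)+(2n+1)\ln n\enspace.
\]
So every orbit enters the polytope $\{\sigma\le(4n+2)\ln n+1\}$. This polytope does
not depend on $\eps$, and Theorem~\ref{thm:small} applies to it.
\end{proof}

\section{A suboptimal limit for a partial response channel}\label{sec:pr}

In this section, the states are the pairs $(X_{t-1},X_t)\in\{-1,1\}^2$, and
$Y_t=U_t+Z_t$, with
\begin{equation}\label{eq:pr}
  U_t=sX_t+\frac{s^3}2\,(\alpha X_{t-1}+\beta X_{t-2})\enspace,\qquad
  \alpha=\frac3{2\delta}\enspace,\qquad\beta=\frac7{8\delta^2}\enspace.
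\end{equation}
We shall first fix a small $\delta>0$, and then a small $s>0$. The moments
$m=\E X_0$, $a=\E X_0X_1$, $a_2=\E X_0X_2$ and $\kappa=\E X_0X_1X_2$ are affine
coordinates on $\cQ$:
\begin{equation}\label{eq:moments}
  Q(x,y,z)=\tfrac18\big(1+m(x+y+z)+a(xy+yz)+a_2xz+\kappa xyz\big)\enspace.
\end{equation}
We put
\[
  c_t=\Cov(X_0,X_t)\enspace,\qquad V=\sum_{t\ge0}c_t^2\enspace,\qquad
  L=V-\alpha c_1-\beta c_2\enspace.
\]
These functions are rational and smooth on $\Qi$.

\subsection{Expansion of the information rate}

Second order expansions for weak signals are classical~\cite{PV}. We need one which
can be differentiated with respect to the source.

\begin{lemma}\label{lem:expansion}
Fix $\delta$ and $\cK$. As $s\to0$,
\[
  I=\frac{s^2}2(1-m^2)+\frac{s^4}4(1-m^2)^2-\frac{s^4}2L+o(s^4)
  \qquad\text{in }C^2(\cK)\enspace.
\]
\end{lemma}

\begin{proof}
We first check~\eqref{eq:A} for the family of channels~\eqref{eq:pr} with
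$|U_t|\le1$. Given $Y$ and all the inputs except $X_{t-1}$ and $X_t$, the law of $S_t$
is proportional to $\prod_{u=t-1}^{t+2}P_{B_u}\exp(U_uY_u-U_u^2/2)$. If these four
outputs lie in $[-2,2]$, each state has conditional probability at least some
$c=c(\cK)>0$. For $t=0,4,8,\dots$, this condition is implied by the independent events
$\{\max_{t-1\le u\le t+2}|Z_u|\le1\}$, which have a fixed probability $c'>0$. So $S$ and
$S'$ differ at $k$ such times with probability at most $(1-cc')^k$.

Let $K=\sum_{t\in\mathbb Z}\Cov(U_0,U_t)^2$. We claim that, uniformly on $\cK$,
\begin{equation}\label{eq:weak}
  I=\tfrac12\Var U_0-\tfrac14K+O(s^5)\enspace.
\end{equation}
The spectral density $\phi$ of $U$ is $O(s^2)$. A Gaussian process has maximal entropy
for its covariance, so $I\le\frac1{4\pi}\int_{-\pi}^\pi\ln(1+\phi)$. Expanding the
logarithm gives the upper bound in~\eqref{eq:weak}.

For the lower bound, we use Theorem~\ref{thm:immse}. Let $r=\lceil\ln^2s\rceil$. The
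error in estimating $U_0$ can only decrease if $S_{-r}$ and $S_r$ are revealed, and the
outputs outside the window are then irrelevant. We argue conditionally on these two
states. Let $\xi$ be the vector $(U_t)_{-r<t\le r}$ minus its conditional mean. Then
$|\xi|^2\le v$, with $v=O(rs^2)$. The chain mixes exponentially fast, uniformly on
$\cK$, so
\[
  \E\,\xi_0\xi_t=\Cov(U_0,U_t)+O(s^{10})\enspace.
\]
Indeed, for $|t|\le r/2$, the pair $(U_0,U_t)$ is far from the revealed states, and for
$|t|>r/2$, both terms are $O(s^{10})$.

Let $\Lambda(\xi,y)=\exp(\sqrt\tau\langle\xi,y\rangle-\tau|\xi|^2/2)$, with
$0\le\tau\le1$. Jensen's inequality gives $\E_\xi\Lambda(\xi,y)\ge e^{-v/2}$. If $\xi'$ is an
independent copy of $\xi$, then
\begin{align*}
  \E\big(\E[\xi_0\mid\sqrt\tau\,\xi+Z]\big)^2
  &=\E_Z\frac{\big(\E_\xi\,\xi_0\Lambda(\xi,Z)\big)^2}{\E_\xi\Lambda(\xi,Z)}
   \le e^{v/2}\,\E\big[\xi_0\xi_0'\,e^{\tau\langle\xi,\xi'\rangle}\big]\\
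  &=e^{v/2}\Big(\tau\sum_t(\E\,\xi_0\xi_t)^2+O(s^2v^2)\Big)
   \le\tau K+O(r^2s^6)\enspace.
\end{align*}
So, in a block of length $n$, all but $2r$ of the coordinates of $U$ have mean square
error at least $\Var U_0-\tau K-O(s^5)$. Integrating over $\tau$ and letting
$n\to\infty$ proves~\eqref{eq:weak}.

We have $\Var U_0=s^2c_0+s^4(\alpha c_1+\beta c_2)+O(s^6)$ and
$K=s^4(2V-c_0^2)+O(s^6)$, with $c_0=1-m^2$. Hence the remainder in the statement is
$O(s^5)$ in $C^0(\cK)$. It is bounded in $C^{20}(\cK)$ by Lemma~\ref{lem:smooth}. By
Theorem~\ref{thm:interp}, it is $O(s^{9/2})$ in $C^2(\cK)$.
\end{proof}

A source is \mdef{symmetric} if $m=\kappa=0$. Changing all signs maps $(m,\kappa)$ to
$(-m,-\kappa)$, preserves $I$, and commutes with $\Phi$. So $\Phi$ preserves the set of
symmetric sources. We write
\[
  b=1-a^2\enspace,\qquad d=1-a_2\enspace,\qquad k=1-d/b\enspace.
\]

\begin{lemma}\label{lem:V}
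At a symmetric source,
\begin{equation}\label{eq:V}
  V=\frac{1+3a^2}{2d}-\frac{a^2}b+\frac b{2(2b-d)}\enspace.
\end{equation}
If moreover $a>0$ and $k>0$, then $\partial_\kappa^2V>0$.
\end{lemma}

\begin{proof}
Let $m=0$. By~\eqref{eq:moments},
\[
  \E[X_{t+1}\mid S_t]=a(1-k)X_t+kX_{t-1}+\frac\kappa b\,(X_{t-1}X_t-a)\enspace.
\]
Let $e_t=\E[X_0(X_{t-1}X_t-a)]$. Then $e_0=0$ and, for $t\ge0$,
\[
  c_{t+1}=a(1-k)c_t+kc_{t-1}+\frac\kappa b\,e_t\enspace,\qquad
  e_{t+1}=ke_t+\frac\kappa b\,(c_{t-1}-ac_t)\enspace.
\]
Put $G=\sum_{t\ge0}c_t\zeta^t$, $G_1=\sum_{t\ge0}e_t\zeta^t$ and
$\Delta=1-a(1-k)\zeta-k\zeta^2$. The recurrences read
\[
  \Delta G=1+ak\zeta+\frac\kappa b\,\zeta G_1\enspace,\qquad
  (1-k\zeta)G_1=\frac\kappa b\,\zeta\big(a+(\zeta-a)G\big)\enspace.
\]
Since $a\Delta+(\zeta-a)(1+ak\zeta)=b\zeta$, we obtain
\begin{equation}\label{eq:G}
  G=\frac{1+ak\zeta}\Delta+\frac{\kappa^2\zeta^3}{b\,(1-k\zeta)\,\Delta^2}+O(\kappa^4)\enspace,
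\end{equation}
uniformly on the closed unit disk. If $a>0$ and $k>0$, both fractions have
nonnegative Taylor coefficients, and the coefficients of $\zeta^3$ are positive.
Hence $\partial_\kappa^2V>0$.

For $\kappa=0$, the process $X$ is autoregressive, with innovation variance $b(1-k^2)$.
Its spectral density is therefore $b(1-k^2)/|\Delta|^2$. By~\eqref{eq:G} and Parseval's
identity,
\[
  V=\frac{\E(X_0+akX_{-1})^2}{b(1-k^2)}=\frac{1+2a^2k+a^2k^2}{b(1-k^2)}\enspace.
\]
Substituting $k=1-d/b$ gives~\eqref{eq:V}.
\end{proof}

\subsection{The limiting flow}

For a symmetric source, the products $\sigma_t=X_{t-1}X_t$ form a two-state Markov chain.
This chain is obtained by the normalization~\eqref{eq:P} from the matrix
$\exp(J_1(\sigma+\sigma')/2+J_2\sigma\sigma')$, for a unique $J\in\R^2$. We then have
$\theta(Q)(\dot Q)=J_1\dot a+J_2\dot a_2$, and the independent uniform input is $J=0$.

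Let $y=e^{-2J_2}$ and $R=(\sinh^2J_1+y^2)^{1/2}$. Up to a common factor, the eigenvalues
of this matrix are $\cosh J_1\pm R$. Their ratio is $k$, and
\begin{equation}\label{eq:ising}
  a=\frac{\sinh J_1}R\enspace,\qquad b=\frac{y^2}{R^2}\enspace,\qquad
  d=\frac{2bR}{\cosh J_1+R}\enspace.
\end{equation}
Regard $V$ as the function~\eqref{eq:V} of $(a,d)$, and let
\[
  f(J)=-\nabla_{(a,a_2)}L=(\alpha-\partial_aV,\ \beta+\partial_dV)\enspace.
\]
By~\eqref{eq:mirror} and Lemma~\ref{lem:expansion}, the algorithm acts on symmetric
sources by
\begin{equation}\label{eq:euler}
  J\mapsto J+\tfrac12s^4f_s(J)\enspace,
\end{equation}
where $f_s\to f$ in $C^1$ on compact sets, as $s\to0$.

\begin{lemma}\label{lem:flow}
For $\delta$ small enough, the solution of $\dot J=f(J)$ with $J(0)=0$ converges to a
point $J^*$ which is a nondegenerate local minimizer of $L$ among symmetric sources.
At this point, $a\to\frac12$ and $d/\delta\to1$ as $\delta\to0$.
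\end{lemma}

\begin{proof}
Let $z=d/\delta$. We construct an invariant polygon. Follow the ray $J_1=8\delta J_2$
from the origin, where $z=1/\delta$. By~\eqref{eq:ising}, $d\le2y$. So there is a first
point $\bar J$ of the ray at which $z=\frac74$, and $y>\delta/4$ at this point. Let
\[
  \Omega=\big\{J\colon 0\le J_1\le\min(8\delta J_2,\bar J_1),\ y\ge\delta/4\big\}\enspace.
\]
On $\Omega$, we have $J_1\le4\delta\ln(4/\delta)$, hence
$1/b=1+\sinh^2J_1/y^2=O(\ln^2\delta)$. We also have $R\le\cosh J_1\le2$, hence $d\le b$.
The last two terms of~\eqref{eq:V} and their first derivatives are therefore bounded
by a power of $|\ln\delta|$. Thus, uniformly on $\Omega$,
\begin{equation}\label{eq:field}
  \delta f_1=\frac32-\frac{3a}z+o(1)\enspace,\qquad
  \delta^2f_2=\frac78-\frac{1+3a^2}{2z^2}+o(1)\enspace.
\end{equation}

We claim that $a\to1$ at $\bar J$. Indeed, $d\ge bR/2\ge\max(y^2/4,\,bJ_1/2)$ on $\Omega$.
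At $\bar J$, the first bound gives $\bar J_2\to\infty$, and the second one gives
$b\le7/(16\bar J_2)$.

The field $f$ points into $\Omega$ on each of the four sides:
\begin{itemize}
\item On $J_1=0$, we have $a=0$, so $f_1>0$.
\item On $J_1=8\delta J_2$, we have $z\ge\frac74$ and $0\le a\le1$. So
$\delta(f_1-8\delta f_2)\le\frac32-7+\frac{256}{49}+o(1)<0$.
\item On $J_1=\bar J_1$, formulas~\eqref{eq:ising} show that $a$ increases and $d$
decreases with $J_2$. So $a=1-o(1)$ and $z\le\frac74$, and
$\delta f_1\le\frac32-\frac{12}7+o(1)<0$.
\item On $y=\delta/4$, we have $z\le\frac12$, so $f_2<0$.
\end{itemize}
The solution therefore stays in $\Omega$. Along it,
$\dot L=-\langle f,\Gamma^{-1}f\rangle$, so its limit points are zeros of $f$.

By~\eqref{eq:field}, every zero of $f$ in $\Omega$ satisfies $(a,z)=(\frac12,1)+o(1)$. On a
fixed neighborhood of this point,
\begin{equation}\label{eq:Llimit}
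  \delta(L+\beta)\longrightarrow\frac{1+3a^2}{2z}-\frac{3a}2+\frac{7z}8
\end{equation}
in $C^2$, as a function of $(a,z)$. The Hessian of the limit is positive definite: its
diagonal is positive and its determinant is $3/z^4$. Hence $f$ has exactly one zero in
$\Omega$, and this zero is a nondegenerate local minimizer of $L$.
\end{proof}

\subsection{Convergence to a suboptimal fixed point}

\begin{proof}[Proof of Theorem~\ref{thm-intro:pr}]
By~\eqref{eq:Llimit}, $\delta(L+\beta)\to1$ at $J^*$. Let $\hat Q$ be the symmetric first
order Markov source with $a=\sqrt{1-\delta}$. It has $d=\delta$ and $V=1/\delta$, so
\[
  \delta(L(\hat Q)+\beta)\longrightarrow1-\tfrac32+\tfrac78=\tfrac38\enspace.
\]
Fix $\delta$ such that Lemma~\ref{lem:flow} holds, $L(\hat Q)<L(J^*)$, and $a,k>0$ at
$J^*$. Fix $\cK$ with $\hat Q$ and $\Omega$ in its interior.

The matrix $f'(J^*)=-\nabla^2L\,\Gamma^{-1}$ is diagonalizable with negative eigenvalues.
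Choose a Euclidean norm for which its eigenvectors are orthogonal. There is then a ball
around $J^*$, independent of $s$, which the map~\eqref{eq:euler} sends into itself as a
contraction, for all small $s$. Let $Q_s$ be the fixed point in this ball. It tends to
$J^*$ as $s\to0$.

The solution of Lemma~\ref{lem:flow} reaches the interior of the ball in finite time. The
iteration~\eqref{eq:euler} is an Euler scheme, which approximates this solution on bounded
time intervals. Hence, for small $s$, the orbit of the uniform input enters the ball and
converges to $Q_s$.

We now consider all four directions at $Q_s$. By symmetry, $\nabla^2I(Q_s)$ is block
diagonal, with one block for $(a,a_2)$ and one for $(m,\kappa)$. The first block is negative
definite by Lemmas~\ref{lem:expansion} and~\ref{lem:flow}. The second one is
\[
  \begin{pmatrix}-s^2+O(s^4)&O(s^4)\\
  O(s^4)&-\frac12s^4\big(\partial_\kappa^2V(J^*)+o(1)\big)\end{pmatrix}\enspace,
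\]
which is negative definite for small $s$ by Lemma~\ref{lem:V}. So $Q_s$ is a strict local
maximizer of $I$. Since $\nabla^2I=O(s^2)$, the eigenvalues of
$\Id+\Gamma^{-1}\nabla^2I$ lie in $(0,1)$. Thus $Q_s$ is attracting, and its basin contains a
neighborhood of the uniform input.

Finally, Lemma~\ref{lem:expansion} gives
\[
  I^*-I(Q_s)\ge I(\hat Q)-I(Q_s)=\tfrac12s^4\big(L(J^*)-L(\hat Q)+o(1)\big)>0\enspace.\qedhere
\]
\end{proof}

Note that the second order source found by the algorithm is worse than a source of the
first order.

\section{Instability, cycles, and large losses}\label{sec:bad}

The trellises of this section have a hub $0$ and $M\ge2$ identical petals, indexed by
\mdef{letters} $w=1,\dots,M$. We put $N=\ln M$. The branches $(0,w)$ all carry the label
``in'', the branches $(w,0)$ all carry the label ``out'', and every other branch has a label
of its own. The word ``out'' is synchronizing.

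For the noiseless channel, the output shows the visits to the hub. It determines the letter
of every excursion from the hub, except for the excursions of length two. The excursions are
independent, so $I$ is the entropy of the output of one excursion divided by its mean length.
We denote by $e^{-x_w}$ the probability of the letter $w$ given that an excursion has length
two. In this section, a source is \mdef{symmetric} if it is invariant under permutations of
the letters.

\subsection{An unstable maximizer}

The \mdef{star channel} is the noiseless channel on the trellis with states $0,1,\dots,M$ and
branches $(0,w)$, $(w,w)$ and $(w,0)$.

\begin{theorem}\label{thm:star}
For the star channel, $I$ has a unique maximizer $Q^*$ on $\cQ$, and $Q^*$ is the only fixed
point of $\Phi$. If $M\ge9$, the set of sources $Q$ such that $I(\Phi^k(Q))\to I^*$ has
Lebesgue measure zero.
\end{theorem}

\begin{proof}
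Let $\pi_w=P_{0w}$ and $p_w=P_{ww}$. The numbers $p_w$ and $x_w$, subject to
$\sum_we^{-x_w}=1$, are analytic coordinates on $\Qi$. An excursion through $w$ has length two
with probability $1-p_w$. Such excursions account for a fraction $(1-p_w)^2$ of the visits to
$w$. Therefore
\[
  T_{0w}=-(1-p_w)x_w\enspace,\quad T_{ww}=(1-p_w)^2x_w\enspace,\quad
  T_{w0}=-p_w(1-p_w)x_w\enspace.
\]
By~\eqref{eq:cycle},
\begin{equation}\label{eq:star}
  p'_w=\rho^{-1}e^{(1-p_w)^2x_w}\enspace,\qquad
  \pi'_w(1-p'_w)=\rho^{-2}e^{-(1-p_w^2)x_w}\enspace.
\end{equation}
In particular, $x'_w=(1-p_w^2)x_w+c$, where $c$ does not depend on $w$.

At a fixed point, $p_w^2x_w=c>0$ and $\ln(\rho p_w)=c\,(1/p_w-1)^2$. The last equation has at most
one solution $p_w\in(0,1)$, so a fixed point is symmetric. On symmetric sources,
\eqref{eq:star} becomes
\begin{equation}\label{eq:onedim}
  \frac{p'^2}{1-p'}=M^{p^2-4p+2}\enspace.
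\end{equation}
This map is decreasing. It has a unique fixed point $p^*$, which lies between $2-\sqrt2$ and
$(\sqrt5-1)/2$. Let $Q^*$ be the corresponding source.

Let us show that $Q^*$ is the unique maximizer. For $Q\in\cQ$, the ergodic components which
avoid the hub are constant paths, of rate zero. Since $I$ is the average of the rates of the
components, a maximizer has no such component. Let $n$ be the number of loops in an excursion,
and define $p$ by $\E n=p/(1-p)$. The geometric law has maximal entropy for its mean, so
$H(n)\le\mathrm h(p)/(1-p)$. By the strict concavity of $t\mapsto t/(1+t)$, we have
$\Prob(n\ge1)=\sum_w\pi_wp_w\le p$, with equality only if $p_w=p$ whenever $\pi_w>0$. Hence
\[
  I(Q)=\frac{H(n)+\sum_{j\ge1}\Prob(n=j)H(w\mid n=j)}{2+\E n}
  \le\frac{\mathrm h(p)+Np(1-p)}{2-p}\enspace.
\]
For $p>0$, equality holds exactly when $Q$ is symmetric. The right-hand side is positive on
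$(0,1)$ and vanishes at $0$ and $1$. So a maximizer is a symmetric point of $\Qi$, and it
equals $Q^*$ by Lemma~\ref{lem:grad}.

We now linearize $\Phi$ at $Q^*$, and write $p=p^*$. By~\eqref{eq:onedim}, the eigenvalue in
the symmetric direction is
\[
  \lambda_0=-2Np(1-p)\le-2(\sqrt5-2)\ln M\enspace,
\]
which is less than $-1$ for $M\ge9$. In the directions with
$\sum_w\dot p_w=\sum_w\dot x_w=0$, the symmetric functions $\rho$ and $c$ have derivative zero.
So each pair $(\dot p_w,\dot x_w)$ is multiplied by the matrix
\begin{equation}\label{eq:transverse}
  \begin{pmatrix}\lambda_0&p(1-p)^2\\-2Np&1-p^2\end{pmatrix}\enspace,
\end{equation}
whose determinant is $-2Np(1-p)^2\ne0$. Thus Theorem~\ref{thm:cs} applies: every orbit
converging to $Q^*$ eventually lies in a fixed null set.

The Jacobian determinant of $\Phi$ is analytic, and it is nonzero at $Q^*$. So $\Phi$ is a local
diffeomorphism outside a null set, and preimages of null sets are null. Consequently, almost no
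orbit converges to $Q^*$. Finally, $I(\Phi^k(Q))\to I^*$ implies $\Phi^k(Q)\to Q^*$, because $I$
is upper semicontinuous on $\cQ$ and has a unique maximizer.
\end{proof}

\subsection{Attracting cycles and poor fixed points}

For $\ell\ge2$, the trellis $\mathcal G(M,\ell)$ has two routes from the hub to each state $w$:
the branch $(0,w)$, and a path of length $2$. It also has two routes back: the branch $(w,0)$,
and a path of length $\ell$. The inner states of these paths are all distinct. There are cycles
of lengths $2$ and $3$, so the graph is aperiodic.

\begin{theorem}\label{thm:gates}
Fix $\ell\ge2$ and $\eta>0$, and let $M$ be large enough. For every channel on
$\mathcal G(M,\ell)$ with small enough noise, $\Phi$ has an attracting fixed point of rate less
than $4I^*/\ell$. If $\ell=2$, the orbit of the maxentropic source converges to an attracting
cycle of period two, which contains a source of rate less than $\eta I^*$.
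\end{theorem}

To deduce Theorem~\ref{thm-intro:bad}(b), one represents the labels by distinct real numbers and
adds Gaussian noise of small variance.

\begin{proof}
We first treat the noiseless channel. Given the letter $w$, the two routes of an excursion are
independent. Let $p_w$ and $q_w$ be the probabilities that the entry and the exit are single
branches. Write $\bar p=1-p$ and $\bar q=1-q$. The numbers $p_w,q_w,x_w$ are coordinates on $\Qi$.

The expectations in~\eqref{eq:T} are $-q_wx_w$ for the branch $(0,w)$, $-p_wx_w$ for the branch
$(w,0)$, and $-p_wq_wx_w$ for the state $w$. All the others vanish. Put $y=\ln\rho$,
$u_w=\ln(p_w/\bar p_w)$ and $v_w=\ln(q_w/\bar q_w)$. Applying~\eqref{eq:cycle} to the four
excursions through $w$, we get
\begin{equation}\label{eq:gates}
  u'_w=y-q_wx_w\enspace,\quad v'_w=(\ell-1)y-p_wx_w\enspace,\quad
  x'_w=(1-\bar p_w\bar q_w)x_w+c\enspace,
\end{equation}
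where $c$ does not depend on $w$.

For a symmetric source, $x_w=N$, and $y$ is determined by
\[
  e^{N\bar p\bar q-2y}+e^{N(1-p\bar q)-3y}+e^{N(1-\bar pq)-(\ell+1)y}
  +e^{N(1+pq)-(\ell+2)y}=1\enspace.
\]
Thus $\Phi$ extends to a smooth map from the square $[0,1]^2$ of pairs $(p,q)$ to its interior.
The partial derivatives of $y$ are $O(N)$, and
\[
  \frac yN=\max\Big(\frac{\bar p\bar q}2,\ \frac{1-p\bar q}3,\ \frac{1-\bar pq}{\ell+1},\
  \frac{1+pq}{\ell+2}\Big)+O(1/N)\enspace.
\]
This gives the following limits as $M\to\infty$.
\[
\begin{array}{l|c|c}
  (p,q)&(u'/N,\ v'/N)&(p',q')\\\hline
  (1,0)&\big(1/(\ell+1),\ -2/(\ell+1)\big)&(1,0)\\
  (0,0),\ \ell=2&(1/2,\ 1/2)&(1,1)\\
  (1,1),\ \ell=2&(-1/2,\ -1/2)&(0,0)
\end{array}
\]
Hence there is $\nu>0$ such that, for large $M$, a fixed small square at each of these corners is
mapped within distance $M^{-\nu}$ of the indicated corner, with derivative $O(NM^{-\nu})$. By the
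contraction principle, there is a symmetric fixed point near $(1,0)$. For $\ell=2$, there is also a
symmetric cycle near $(0,0)$ and $(1,1)$. Both are attracting among symmetric sources. The
maxentropic source is the image of $(0,0)$, where $T=0$, so its orbit converges to the cycle.

In the directions with zero sum over the letters, $y$ and $c$ have derivative zero.
By~\eqref{eq:gates}, each triple $(\dot u_w,\dot v_w,\dot x_w)$ is multiplied by
\[
  \begin{pmatrix}
   0&-Nq\bar q&-q\\
   -Np\bar p&0&-p\\
   Np\bar p\bar q&Nq\bar p\bar q&1-\bar p\bar q
  \end{pmatrix}\enspace.
\]
As $M\to\infty$, this matrix tends to zero at the point of the cycle near $(0,0)$, and it stays
bounded at the other point. So the cycle is attracting.

At the fixed point, use the norm $\max(4N|\dot u|,|\dot v|/2,|\dot x|)$. The induced norm of the
matrix is at most
\[
  \max\Big(4Nq(1+2N),\ \tfrac58,\ 1-\bar p\bar q\,\big(\tfrac34-2Nq\big)\Big)\enspace.
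\]
This is less than $1$ for large $M$, since $q\le M^{-\nu}$. So the fixed point is attracting.

The rate of a symmetric source is
\[
  I=\frac{\mathrm h(p)+\mathrm h(q)+N(1-pq)}{2+\bar p+(\ell-1)\bar q}\enspace.
\]
It is $N/(\ell+1)+o(1)$ at the fixed point, and $o(1)$ at the point of the cycle near $(1,1)$. On
the other hand, some source near $(0,1)$ has rate greater than $N/4$. This proves the theorem for
the noiseless channel.

Now fix $M$, and choose $\cK$ containing all these sources and orbits in its interior. By
Lemmas~\ref{lem:grad} and~\ref{lem:noise}, a small noise changes $\Phi$ and $I$ by a small amount in
$C^1(\cK)$. All the conclusions therefore persist.
\end{proof}

\section{Refinement of the algorithm}\label{sec:damping}

Equation~\eqref{eq:mirror} describes a gradient step of fixed length. As for memoryless
channels~\cite{MD}, one can change this length. For a \mdef{damping factor} $0<\gamma\le1$, let
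\[
  \Phi_\gamma(Q)=\Pi\big((1-\gamma)\ln P+\gamma T\big)\enspace.
\]

\begin{proposition}
The attracting fixed points of Theorems~\ref{thm-intro:pr} and~\ref{thm:gates} are attracting for
$\Phi_\gamma$, for every $0<\gamma\le1$. Moreover, for every such $\gamma$, the conclusions of
Theorem~\ref{thm:star} hold for $\Phi_\gamma$ when $M$ is large enough.
\end{proposition}

\begin{proof}
We have $\theta(\Phi_\gamma(Q))=\theta(Q)+\gamma\nabla I(Q)$. So the fixed points do not depend on
$\gamma$, and each eigenvalue $z$ of the derivative at a fixed point is replaced by
$1-\gamma+\gamma z$. This map preserves the open unit disk, which proves the first claim.

The matrix~\eqref{eq:transverse} has a negative determinant and a trace less than $1+\lambda_0$. One
of its eigenvalues is therefore positive, and the other is less than $1+\lambda_0$. Since
$\lambda_0\to-\infty$ as $M\to\infty$, the derivative of $\Phi_\gamma$ at $Q^*$ is invertible and has an
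eigenvalue less than $-1$, for large $M$. The end of the proof of Theorem~\ref{thm:star} applies
without change.
\end{proof}

We close with a remark on the scope of these results. The channel of Theorem~\ref{thm-intro:pr} has
a weak signal and weak interference, and the loss which we prove for it is small. We do not decide
whether the algorithm finds the optimum at every noise level on particular classical channels, such
as the dicode channel. The rates which it produces remain valid lower bounds on the capacity. But
observing that it converges, even from the uniform input and from all nearby sources, does not show
that the best Markov source has been found.

\end{document}
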